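\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\V}{\mathbf{V}}

\title[Faber--Krahn inequality with drift]{Faber--Krahn and heat content inequalities for operators with drift and Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, among domains of given volume and drifts bounded by $\tau$, the principal Robin eigenvalue of $-\Delta+\V\cdot\nabla$ is smallest for the ball with drift $\tau x/|x|$, for every Robin parameter $\beta>0$. Hamel and Russ obtained this for $\beta$ above a threshold depending on the domain and left the general case open. Our inequality has a remainder quadratic in the asymmetry of the domain, and it survives the addition of any incompressible flow. We also prove a comparison with the ball at every finite time, for time-dependent drifts. In particular, the ball maximizes the Robin heat content at every time. The proofs use one functional, weighted by the product of a solution and an adjoint solution in the ball.
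\end{abstract}

\section{\bf Introduction}\label{S1}

The equation
\begin{equation}\label{par}
\begin{cases}
u_t-\dv(a(x)\nabla u)+\V\cdot\nabla u=0 &\text{in }\Omega\times(0,\infty),\\
[a(x)\nabla u]\cdot\mathbf n+\beta u=0&\text{on }\partial\Omega\times(0,\infty)
\end{cases}
\end{equation}
describes the temperature of a stirred body that is cooled through its boundary. It also gives the survival probability of a diffusing particle in a partially absorbing container. Here $\Omega\subset\mathbb R^N$ is a bounded domain with outward normal $\mathbf n$, and $\beta>0$. When $\V$ does not depend on time, positive solutions decay at the rate $\lambda_1$, the principal eigenvalue of
\begin{equation}\label{ell}
Lu:=-\dv(a(x)\nabla u)+\V\cdot\nabla u=\lambda_1u\ \text{ in }\Omega,\qquad [a(x)\nabla u]\cdot\mathbf n+\beta u=0\ \text{ on }\partial\Omega .
\end{equation}

A basic question is which domain and which drift make the decay slowest, given $|\Omega|$ and a bound $|\V|\le\tau$. Let $B$ be the ball centered at the origin with $|B|=|\Omega|$. Let $\Lambda$ be the principal eigenvalue of
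$$L_\tau:=-\Delta+\tau\frac{x}{|x|}\cdot\nabla\quad\text{in }B,$$
with the boundary condition $\partial_{\mathbf n}u+\beta u=0$. For $a=\mathrm{Id}$, the expected answer is
\begin{equation}\label{FK}
\lambda_1\ge\Lambda .
\end{equation}
For $\tau=0$ this is the theorem of Bossel \cite{Bo} and Daners \cite{Da}. For Dirichlet conditions and any $\tau$ it is due to Hamel, Nadirashvili and Russ \cite{HNR}; see also \cite{HRR}. Hamel and Russ \cite{HR} considered drift and Robin conditions together. By a compactness argument starting from the Dirichlet case, they proved \eqref{FK} for $\beta$ above a threshold that depends on the domain. Whether \eqref{FK} holds for all $\beta>0$ was left open.

We answer this question and extend the answer to finite times. Throughout, $N\ge2$, $\Omega$ is bounded, connected and of class $C^2$, and $a\in C^1(\bar\Omega)$ is a symmetric matrix field with $a\ge\mathrm{Id}$. The drift is a sum of two bounded measurable fields:
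\begin{equation}\label{H}
\V=\V_0+\V_1,\qquad |\V_0|\le\tau,\qquad \int_\Omega\V_1\cdot\nabla\varphi\dd x=0\quad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Thus $\V_1$ is an incompressible flow tangent to $\partial\Omega$, of arbitrary amplitude. The Fraenkel asymmetry of a set $E$ is
$$\mathcal A(E)=\min\big\{|E\triangle B'|/|E| :\ B'\text{ a ball},\ |B'|=|E|\big\}.$$

\begin{theorem}\label{T1}
For all $\beta>0$ and $\tau\ge0$ there is $\kappa=\kappa(N,|\Omega|,\beta,\tau)>0$ such that
$$\lambda_1\ge\Lambda+\kappa\,\mathcal A(\Omega)^2 .$$
If $a=\mathrm{Id}$ and $\V_1=0$, then $\lambda_1=\Lambda$ if and only if, up to translation, $\Omega=B$ and $\V=\tau x/|x|$ a.e.
\end{theorem}

For the Laplacian without drift, this quadratic remainder was obtained by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} through a free discontinuity problem. Our proof is direct.

Next we let $\V_0$ and $\V_1$ depend on $t$, with \eqref{H} holding for a.e.\ $t$. Let $U$ solve
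\begin{equation}\label{ball}
U_t+L_\tau U=0\ \text{ in }B\times(0,\infty),\qquad \partial_{\mathbf n}U+\beta U=0\ \text{ on }\partial B\times(0,\infty),\qquad U(\cdot,0)=1,
\end{equation}
and write $u^*$ for the symmetric decreasing rearrangement of $u$ in the variable $x$.

\begin{theorem}\label{T2}
Let $u$ solve \eqref{par} with $u(\cdot,0)=1$. Then for every $t>0$,
$$\int_Be^{-\tau|x|}u^*(x,t)^2\dd x\le\int_Be^{-\tau|x|}U(x,t)^2\dd x .$$
The inequality is strict unless $\Omega$ is a ball.
\end{theorem}

When only the incompressible flow is present, we obtain an isoperimetric inequality for the heat content.

\begin{theorem}\label{T3}
Let $\tau=0$, and let $u$ solve \eqref{par} with $u(\cdot,0)=1$. Then for every $t>0$,
$$\int_\Omega u(x,t)\dd x\le\int_BU(x,t)\dd x .$$
The inequality is strict unless $\Omega$ is a ball.
\end{theorem}

To our knowledge, Theorems \ref{T2} and \ref{T3} are new even for the heat equation without drift. In that case, letting $t\to\infty$ in Theorem \ref{T3} gives the Bossel--Daners inequality. Integrating in $t$ gives the Robin Saint-Venant inequality of Bucur and Giacomini \cite{BG}.

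Under Dirichlet conditions, parabolic comparison theorems are classical \cite{Ba,ALT}, and exit times in incompressible flows were compared with those of the ball in \cite{INRZ}. Those arguments use that positive level sets stay away from $\partial\Omega$. Under Robin conditions, Alvino, Nitsch and Trombetti \cite{ANT} compared certain Lorentz norms for the Poisson equation and showed that pointwise comparison can fail. The usual parabolic comparison for arbitrary initial data fails as well; see Remark \ref{R2}.

Our starting point is an idea of Liu and Lou \cite{LL}. To study the dependence of $\lambda_1$ on the amplitude of an incompressible flow, they integrated $L\omega/\omega$ against the product of the principal eigenfunction and its adjoint. They showed that the result differs from $\lambda_1$ by an exact square. Let $\Phi$ be the principal eigenfunction of $L_\tau$, so that the adjoint eigenfunction is $\Psi=e^{-\tau|x|}\Phi$. For positive $\omega$ satisfying the boundary condition and any real $p$, integration by parts gives
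\begin{equation}\label{id}
\int_B\Phi\Psi\Big(\frac\omega\Phi\Big)^p\Big(\frac{L_\tau\omega}{\omega}-\Lambda\Big)\dd x=(p-1)\int_B\Phi\Psi\Big(\frac\omega\Phi\Big)^p\Big|\nabla\log\frac\omega\Phi\Big|^2\dd x .
\end{equation}
For $p=0$ this is the formula of \cite[Lemma 2.1]{LL}, written for $L_\tau$. For $p>1$ it is a generalized relative entropy identity in the sense of \cite{MMP}.

We move the weight in \eqref{id} from $B$ to $\Omega$ along the level sets of the function being tested. This produces error terms where the level sets meet $\partial\Omega$. The main observation (Lemma \ref{key}) is that these terms have the right sign for the exponent
\begin{equation}\label{p}
p=2+\frac\tau\beta ,
\end{equation}
which is fixed from now on. Two further ingredients are borrowed. The coarea estimate is Talenti's \cite{Ta}. The splitting of the boundary of a level set into an inner and an outer part, together with the bound $|\nabla\log\Phi|\le\beta$, comes from \cite{Bo,Da}.

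Section \ref{S2} defines the functional and proves its main property. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}. Section \ref{S5} lists some remaining questions.

\section{\bf Properties of the functional $J$}\label{S2}

Let $B_r$ be the ball of radius $r$ centered at the origin, write $B=B_R$, and put $I(r)=|\partial B_r|$. Radial functions are identified with functions of $r\in[0,R]$, and primes denote derivatives in $r$.

\subsection{Radial solutions in the ball}
The Robin realization $H$ of $L_\tau=-e^{\tau r}\dv(e^{-\tau r}\nabla)$ is self-adjoint in $L^2(B,e^{-\tau r}\mathrm dx)$, and $U(t)=e^{-tH}1$. For $t>0$, the functions $\Phi$ and $U(t)$ are radial, positive on $\bar B$, and of class $C^2[0,R]$. We normalize $\Phi(0)=1$ and set
$$\phi_\infty=-\Phi'/\Phi,\qquad \phi(t,\cdot)=-U(t)'/U(t).$$
Both functions vanish at $r=0$ and equal $\beta$ at $r=R$.

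\begin{lemma}\label{rad}
{\rm(i)} $\phi_\infty'>0$ on $[0,R]$.

{\rm(ii)} For $0<t\le s$, we have $0\le\phi(t,\cdot)\le\phi(s,\cdot)\le\phi_\infty\le\beta$.
\end{lemma}

\begin{proof}
Put $w=r^{N-1}e^{-\tau r}$. From $(w\Phi')'=-\Lambda w\Phi$ and $\Lambda>0$ we get $\phi_\infty>0$ on $(0,R]$ and $\phi_\infty'(0)=\Lambda/N>0$. Moreover,
$$\phi_\infty'=\Lambda+\phi_\infty^2+\tau\phi_\infty-(N-1)\phi_\infty/r .$$
At a first zero of $\phi'_\infty$ in $(0,R]$ we would have $\phi_\infty''\le0$. Differentiating the equation gives $\phi_\infty''=(N-1)\phi_\infty/r^2>0$ there. This proves (i).

By the maximum principle $U(h)\le1$, so $U(t+h)\le U(t)$. Hence $(wU')'=wU_t\le0$, and $\phi\ge0$.

We next check a standard total positivity property \cite{Ka}: if $F_1,F_2$ are positive, continuous and radial, and $F_1/F_2$ is nonincreasing, then $e^{-tH}F_1/e^{-tH}F_2$ is nonincreasing. By the exponential formula for semigroups, it suffices to prove this for $G_i=(1+\varepsilon H)^{-1}F_i>0$. The Wronskian $\mathcal W=w(G_1'G_2-G_1G_2')$ vanishes at $0$ and $R$, and
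$$\varepsilon\mathcal W'=wG_2F_2\Big(\frac{G_1}{G_2}-\frac{F_1}{F_2}\Big).$$
Suppose that $\mathcal W>0$ on an interval and vanishes at both ends. The last factor is increasing on that interval, so $\mathcal W'$ cannot pass from positive to negative values. This is a contradiction, so $\mathcal W\le0$.

Applying the property to the pairs $(U(s-t),1)$ and $(\Phi,1)$ completes the proof of (ii).
\end{proof}

\subsection{The functional in a general domain}
Let $\mathbb S$ be the set of functions that belong to $W^{2,q}(\Omega)$ for some $q>N$, are positive on $\bar\Omega$, and satisfy the boundary condition in \eqref{ell}. Fix $u\in\mathbb S\subset C^1(\bar\Omega)$. By Ryff's theorem \cite{Ry}, there is a measurable map $\sigma:\Omega\to[0,R]$ with
$$|\{\sigma<r\}|=|B_r|\quad\text{for all }r,\qquad u=u^*(\sigma)\quad\text{a.e.}$$
For $k\in[\min u,\max u]$, put $r(k)=\max\{r:u^*(r)\ge k\}$. Let $S(k)$ be the perimeter of $\{u>k\}$ inside $\Omega$. We use the coarea formula and the isoperimetric inequalities as in \cite{Ma}.

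The function $u^*$ is continuous, because $\Omega$ is connected. For $0<r_1<r_2<R$, the coarea formula gives
$$\int_{u^*(r_2)}^{u^*(r_1)}S(k)\dd k\le\|\nabla u\|_\infty|B_{r_2}\setminus B_{r_1}| .$$
By the relative isoperimetric inequality, $u^*$ is therefore locally Lipschitz in $(0,R)$. Being monotone, it is absolutely continuous on $[0,R]$. Set
$$Y=-(u^*)'/u^*\ge0 .$$
By the change of variables formula, a property that holds for a.e.\ level $k$ holds at $k=u^*(r)$ for a.e.\ $r$ with $Y(r)>0$. For such $r$, the set $E_r=\{u>u^*(r)\}$ has volume $|B_r|$, and we define
$$\theta=\frac{S(u^*(r))}{I(r)},\qquad \gamma=\frac{\mathcal H^{N-1}(\partial\Omega\cap\{u>u^*(r)\})}{I(r)},\qquad \delta=\theta+\gamma-1 .$$
The perimeter of $E_r$ in $\mathbb R^N$ is $(\theta+\gamma)I$. Thus $\delta$ is the isoperimetric deficit of $E_r$, and $\delta\ge0$. Where $Y=0$ we put $\theta=1$ and $\gamma=\delta=0$.

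Call a pair $(U,W)$ of positive functions in $C^2[0,R]$ \emph{admissible} if $\phi=-U'/U$ and $\psi=-W'/W$ satisfy
$$0\le\phi\le\psi\le\beta,\qquad\psi(0)=0,\qquad\phi(R)=\beta .$$
In the applications, $U$ is a solution in the ball and $e^{-\tau r}W$ is an adjoint solution. Put
$$m=e^{-\tau r}WU^{1-p},\qquad \rho=(u^*)^pm=e^{-\tau r}UW\Big(\frac{u^*}{U}\Big)^p,\qquad \xi=\frac{\psi+(p-1)\phi}{p}\in[0,\beta].$$
By \eqref{p},
\begin{equation}\label{mu}
\mu:=-\frac{m'}{m}=\tau+\psi-(p-1)\phi=(\psi-\phi)+\tau\Big(1-\frac\phi\beta\Big)\ge0 .
\end{equation}
So $m$ and $\rho$ are nonincreasing, and $-\rho'=\rho\,(pY+\mu)$. Our functional is
$$J(u)=\int_\Omega\rho(\sigma)\,\frac{Lu}{u}\dd x .$$

\begin{lemma}\label{key}
For every admissible pair and every $u\in\mathbb S$,
\begin{equation*}
\begin{split}
J(u)\ge{}&\int_B\rho\Big(\frac{p-1}{p}\frac{L_\tau U}{U}+\frac1p\frac{L_\tau W}{W}\Big)\dd x+\beta\rho(R)\big(|\partial\Omega|-|\partial B|\big)\\
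&+\int_B\rho\Big\{(p-1)(\theta Y-\phi)^2+2(\beta-\psi)(1-\theta)_+Y+p\,\xi\,\delta\, Y\Big\}\dd x .
\end{split}
\end{equation*}
In particular, $J(u)$ is at least the first term on the right.
\end{lemma}

\begin{proof}
Let $g=(u^*)^{p-1}m$. Then $J(u)=\int_\Omega g(\sigma)Lu\dd x$ and $-g'=g\,((p-1)Y+\mu)\ge0$. Recall that $\nabla u$ and $\dv(a\nabla u)$ vanish a.e.\ on each set $\{u=k\}$.

\medskip\noindent{\bf Step 1. The diffusion term.}
Multiply $-\dv(a\nabla u)$ by $\min\{1,(u-k)_+/h\}$, integrate by parts and let $h\to0^+$. For every $k$ this gives
$$-\int_{\{u>k\}}\dv(a\nabla u)\dd x=Q(k)+\beta\int_{\partial\Omega\cap\{u>k\}}u\dd S_x,$$
where
$$Q(k)=\lim_{h\to0^+}\frac1h\int_{\{k<u<k+h\}}\nabla u\cdot a\nabla u\dd x\ge0 .$$
Write $g(\sigma)=g(R)+\int_0^R(-g'(r))\mathbf 1_{\{\sigma<r\}}\dd r$. Up to a null set, $\{\sigma<r\}$ and $\{u>u^*(r)\}$ differ by a subset of $\{u=u^*(r)\}$. Also, $k>u^*(r)$ if and only if $r>r(k)$. Fubini's theorem therefore yields
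\begin{equation}\label{d1}
-\int_\Omega g(\sigma)\,\dv(a\nabla u)\dd x=\int_0^R(-g')\,Q(u^*)\dd r+\beta\int_{\partial\Omega}u\,g(r(u))\dd S_x .
\end{equation}
On $\partial\Omega$ we have $u\,g(r(u))=\rho(r(u))=\rho(R)+\int_{r(u)}^R(-\rho')\dd r$. Hence
\begin{equation}\label{d2}
\int_{\partial\Omega}u\,g(r(u))\dd S_x\ge\rho(R)|\partial\Omega|+\int_B\rho\,\gamma\,(pY+\mu)\dd x .
\end{equation}

For a.e.\ $r$ with $Y(r)>0$, at the level $k=u^*(r)$ we have, as $h\to0^+$,
$$\frac1h\int_{\{k<u<k+h\}}|\nabla u|\dd x\to\theta I,\qquad \frac1h\,|\{k<u\le k+h\}|\to\frac{I}{kY}.$$
The Cauchy--Schwarz inequality and $a\ge\mathrm{Id}$ give $Q(u^*)\ge u^*I\theta^2Y$. This bound is trivially true where $Y=0$. Thus
\begin{equation}\label{d3}
\int_0^R(-g')\,Q(u^*)\dd r\ge\int_B\rho\,\theta^2Y\big((p-1)Y+\mu\big)\dd x .
\end{equation}

\medskip\noindent{\bf Step 2. The drift term.}
All but countably many levels have a single preimage under $u^*$. Hence $\sigma=r(u)$ a.e.\ on $\{\nabla u\ne0\}$, and $g(\sigma)\nabla u=\nabla G(u)$ for the Lipschitz function $G$ with $G'(k)=g(r(k))$. By \eqref{H}, the field $\V_1$ contributes nothing. The coarea formula and the substitution $k=u^*(r)$ give
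\begin{equation}\label{d4}
\int_\Omega g(\sigma)\,\V\cdot\nabla u\dd x\ge-\tau\int_{\min u}^{\max u} g(r(k))S(k)\dd k=-\tau\int_B\rho\,\theta Y\dd x .
\end{equation}

\medskip\noindent{\bf Step 3. The terms from the ball.}
We have $L_\tau U/U=(I\phi)'/I-\phi^2-\tau\phi$, and the same formula holds for $W$ and $\psi$. Put
$$K=\frac{\psi^2+\tau\psi+(p-1)(\phi^2+\tau\phi)}{p}.$$
Since $\xi(R)=\beta$, integration by parts in $r$ gives
\begin{equation}\label{d5}
\int_B\rho\Big(\frac{p-1}{p}\frac{L_\tau U}{U}+\frac1p\frac{L_\tau W}{W}\Big)\dd x=\beta\rho(R)|\partial B|+\int_B\rho\big\{\xi(pY+\mu)-K\big\}\dd x .
\end{equation}
By \eqref{d1}--\eqref{d5}, $J(u)$ exceeds the left side of \eqref{d5} by at least
$$\beta\rho(R)(|\partial\Omega|-|\partial B|)+\int_B\rho\,\mathcal D\dd x,$$
where
$$\mathcal D=\theta^2Y\big((p-1)Y+\mu\big)-\tau\theta Y+(\beta\gamma-\xi)(pY+\mu)+K .$$

\medskip\noindent{\bf Step 4. A pointwise inequality.}
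The definitions of $\mu$, $\xi$ and $K$ give
$$\mu-\tau-p\xi=-2(p-1)\phi,\qquad K-\xi\mu=(p-1)\phi^2 .$$
Consequently $\mathcal D=(p-1)(\theta Y-\phi)^2+\mathcal D_1$, with
$$\mathcal D_1=(\theta-1)Y(\theta\mu+p\xi)+\beta\gamma(pY+\mu).$$
If $\theta\ge1$, then $\mu\ge0$ and $\xi\le\beta$ imply
$$\mathcal D_1\ge p\xi Y(\theta-1+\gamma)=p\xi\delta Y.$$
If $\theta<1$, we substitute $\gamma=1-\theta+\delta$ and use $\mu\ge0$ to get
$$\mathcal D_1\ge(1-\theta)Y\,(p\beta-p\xi-\mu)+p\beta\delta Y .$$
Here $p\xi+\mu=2\psi+\tau$, and $p\beta=2\beta+\tau$ by \eqref{p}. So $p\beta-p\xi-\mu=2(\beta-\psi)$. In both cases
$$\mathcal D_1\ge2(\beta-\psi)(1-\theta)_+Y+p\xi\delta Y,$$
and the lemma follows.
\end{proof}

\begin{remark}\label{R1}
(Choice of the exponent.) At $r=R$ we have $\phi=\psi=\beta$. There the condition $\mu\ge0$ requires $p\le2+\tau/\beta$, while the case $\theta<1$ of Step 4 requires $p\ge2+\tau/\beta$. So \eqref{p} is the only exponent for which this proof works.
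\end{remark}

\section{\bf Faber--Krahn inequality and its stability}\label{S3}

We use the quantitative isoperimetric inequality of Fusco, Maggi and Pratelli \cite{FMP}: if $E$ has finite perimeter $P(E)$ and $|E|=|B_r|$, then
\begin{equation}\label{fmp}
P(E)\ge I(r)\big(1+c_N\mathcal A(E)^2\big),
\end{equation}
where $c_N>0$ depends only on $N$. The transfer of asymmetry from $\Omega$ to level sets in Claim 2 goes back to Hansen and Nadirashvili \cite{HN}.

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
Let $u\in\mathbb S$ be the principal eigenfunction of \eqref{ell}. By Lemma \ref{rad}, the pair $U=W=\Phi$ is admissible, and $\phi=\psi=\xi=\phi_\infty$. Scale $u$ so that $\int_B\rho\dd x=1$. Then $J(u)=\lambda_1$. With $\varepsilon=\lambda_1-\Lambda$, Lemma \ref{key} reads
\begin{equation}\label{eps}
\begin{split}
\varepsilon\ge{}&\beta\rho(R)\big(|\partial\Omega|-|\partial B|\big)\\
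&+\int_B\rho\Big\{(p-1)(\theta Y-\phi)^2+2(\beta-\phi)(1-\theta)_+Y+p\phi\delta Y\Big\}\dd x .
\end{split}
\end{equation}
Every term on the right is nonnegative, so $\lambda_1\ge\Lambda$.

Assume now that $\alpha:=\mathcal A(\Omega)>0$. Below, $c$ and $C$ denote positive constants that depend only on $N,R,\beta,\tau$. Define $r_1$ by $|B_{r_1}|=(1-\alpha/4)|B|$. Since $\alpha\le2$, we have $|B_{r_1}|\ge|B|/2$. Also $R-r_1\ge c\alpha$.

\medskip\noindent{\bf Claim 1.} $\ \frac12\le Cu^*(r_1)^p+C(\sqrt\varepsilon+\varepsilon/\alpha)$.

\smallskip
By Lemma \ref{rad}(i), $\beta-\phi\ge c\alpha$ on $[0,r_1]$. Since $Y-\phi\le|\theta Y-\phi|+(1-\theta)_+Y$, inequality \eqref{eps} and the Cauchy--Schwarz inequality give
$$\int_{B_{r_1}}\rho\,(Y-\phi)_+\dd x\le\sqrt\varepsilon+C\varepsilon/\alpha .$$
The function $F=(u^*/\Phi)^p$ satisfies $\rho\le F\le C\rho$ and $-F'=pF(Y-\phi)$. As $\rho$ is nonincreasing, $\int_{B_{r_1}}\rho\dd x\ge\frac12$. Integrating by parts and using $|B_r|=rI(r)/N$, we obtain
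$$\frac12\le\int_{B_{r_1}}F\dd x=|B_{r_1}|F(r_1)-\int_0^{r_1}|B_r|F'\dd r\le Cu^*(r_1)^p+C\int_{B_{r_1}}\rho\,(Y-\phi)_+\dd x .$$
This proves Claim 1.

\medskip\noindent{\bf Claim 2.} $\ \varepsilon\ge c\,\alpha^2u^*(r_1)^p$.

\smallskip
Let $r\in(r_1,R)$ with $Y(r)>0$, so that $|\Omega\setminus E_r|\le\alpha|\Omega|/4$. Let $B'\subset B''$ be concentric balls of volumes $|E_r|$ and $|\Omega|$. Then
$$|E_r\triangle B'|\ge|\Omega\triangle B''|-2|\Omega\setminus E_r|\ge\alpha|\Omega|/2 .$$
Hence $\mathcal A(E_r)\ge\alpha/2$, and \eqref{fmp} gives $\delta(r)\ge c\alpha^2$ for a.e.\ such $r$. It also gives $|\partial\Omega|-|\partial B|\ge c\alpha^2$. On $[r_1,R]$ the functions $I$, $m$ and $\phi$ are at least $c$. So \eqref{eps} yields
$$\varepsilon\ge c\alpha^2\Big(u^*(R)^p+\int_{r_1}^Rp\,(u^*)^pY\dd r\Big)=c\alpha^2u^*(r_1)^p ,$$
which is Claim 2.

\medskip
Choose $c_0=c_0(N,R,\beta,\tau)>0$ so small that $\varepsilon\le c_0\alpha^2$ makes the last term in Claim 1 at most $\frac14$. Then either $\varepsilon>c_0\alpha^2$, or $u^*(r_1)^p\ge c$ and Claim 2 gives $\varepsilon\ge c\alpha^2$. This proves the inequality.

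Finally, let $a=\mathrm{Id}$, $\V_1=0$ and $\lambda_1=\Lambda$. Then $\mathcal A(\Omega)=0$, so we may assume that $\Omega=B$. We have
$$L\Phi-\Lambda\Phi=\Big(\tau-\V\cdot\frac{x}{|x|}\Big)\phi_\infty\Phi\ge0 .$$
Choose $s>0$ with $\min_{\bar B}(\Phi-su)=0$. The strong maximum principle and Hopf's lemma give $\Phi=su$, so the right side vanishes. Hence $\V\cdot x/|x|=\tau$ a.e., which forces $\V=\tau x/|x|$ a.e. The converse is the definition of $\Lambda$. \qed

\section{\bf Comparison at finite times and heat content}\label{S4}

Let $u$ be the weak solution of \eqref{par} with $u(\cdot,0)=1$. By standard parabolic theory \cite{Li}, $u\in C([0,\infty);L^2(\Omega))$, and $u\in W^{2,1}_q(\Omega\times(t_1,t_2))$ for all $q<\infty$ and $0<t_1<t_2$. The maximum principle and Hopf's lemma give $0<u\le1$ on $\bar\Omega\times(0,\infty)$. In particular, $u(t)\in\mathbb S$ for a.e.\ $t$.

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
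Fix $T>0$. Let $U$ solve \eqref{ball}, and put $W(t)=U(2T-t)$. By Lemma \ref{rad}(ii), the pair $(U(t),W(t))$ is admissible for $0<t\le T$. The corresponding weight $m(t,r)$ is nonincreasing in $r$ by \eqref{mu}. Since $U_t=-L_\tau U$ and $W_t=L_\tau W$,
\begin{equation}\label{mt}
\frac{m_t}{m}=(p-1)\frac{L_\tau U}{U}+\frac{L_\tau W}{W}.
\end{equation}
Define
$$\mathcal F(t)=\int_Bu^*(x,t)^p\,m(t,|x|)\dd x .$$
On $(0,T]$, the map $t\mapsto u(t)^p\in L^1(\Omega)$ is locally absolutely continuous and a.e.\ differentiable. The map $t\mapsto m(t)\in C(\bar B)$ is of class $C^1$. Rearrangement is a contraction in $L^1$, so $\mathcal F$ is locally absolutely continuous on $(0,T]$.

\medskip\noindent{\bf Claim.} $\ \mathcal F'(t)\le-p\beta\rho(t,R)\big(|\partial\Omega|-|\partial B|\big)$ for a.e.\ $t\in(0,T)$.

\smallskip
Take $t_0$ at which $\mathcal F$ and $t\mapsto u(t)^p$ are differentiable, $u(t_0)\in\mathbb S$, and both \eqref{par} and \eqref{H} hold. Let $\sigma$ be the map associated with $u(t_0)$. The Hardy--Littlewood inequality gives
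$$\mathcal F(t)\ge\int_\Omega u(x,t)^p\,m(t,\sigma(x))\dd x\qquad\text{for }0<t\le T,$$
with equality at $t=t_0$. The two sides therefore have the same derivative at $t_0$. By \eqref{par} and \eqref{mt},
$$\mathcal F'(t_0)=-pJ(u(t_0))+\int_B\rho\Big((p-1)\frac{L_\tau U}{U}+\frac{L_\tau W}{W}\Big)\dd x .$$
The Claim now follows from Lemma \ref{key}.

\medskip
Since $e^{-\Lambda t}\Phi\le U\le1$, the weight $m$ is bounded on $(0,T]\times[0,R]$. As $t\to0$, both $u^*(t)$ and $U(t)$ tend to $1$ in $L^2(B)$. By dominated convergence and the self-adjointness of $H$,
$$\mathcal F(0^+)=\int_Be^{-\tau|x|}U(x,2T)\dd x=\int_Be^{-\tau|x|}U(x,T)^2\dd x .$$
At $t=T$ we have $W=U$. Thus $\mathcal F(T)\le\mathcal F(0^+)$ says that
$$\int_B\Big(\frac{u^*(T)}{U(T)}\Big)^p\dd\nu\le1,$$
where $\nu$ is the probability measure on $B$ proportional to $e^{-\tau|x|}U(x,T)^2\mathrm dx$. Since $\rho(t,R)>0$, the inequality is strict unless $\Omega$ is a ball. As $p\ge2$, H\"older's inequality gives the same statement with exponent $2$, which is the assertion at time $T$. \qed

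\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
Here $\V=\V_1$. Fix $T>0$, and let $\tilde u$ solve \eqref{par} on $(0,2T)$ with drift $-\V(x,2T-t)$ and $\tilde u(\cdot,0)=1$. This drift also satisfies \eqref{H} with $\tau=0$. For $v(t)=\tilde u(2T-t)$, integration by parts gives
$$\frac{\mathrm d}{\mathrm dt}\int_\Omega uv\dd x=-\int_\Omega\V\cdot\nabla(uv)\dd x=0 .$$
Applying Theorem \ref{T2} to both $u$ and $\tilde u$, we obtain
$$\int_\Omega u(2T)\dd x=\int_\Omega u(T)\,\tilde u(T)\dd x\le\|u(T)\|_2\,\|\tilde u(T)\|_2\le\int_BU(T)^2\dd x=\int_BU(2T)\dd x .$$
The last inequality is strict unless $\Omega$ is a ball. \qed

\medskip
Theorem \ref{T2} also extends \eqref{FK} to periodic-parabolic operators.

\begin{corollary}\label{C1}
Let $\V$ be periodic in $t$ and satisfy \eqref{H}. Then the principal eigenvalue $\lambda$ of $\partial_t+L$, with the boundary condition in \eqref{par}, satisfies $\lambda\ge\Lambda$.
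\end{corollary}

\begin{proof}
Let $\varphi$ be the positive periodic eigenfunction, with $\max\varphi=1$. The comparison principle gives $u\ge e^{-\lambda t}\varphi$ and $U\le e^{-\Lambda t}\Phi/\Phi(R)$. Let $t\to\infty$ in Theorem \ref{T2}.
\end{proof}

\begin{remark}\label{R2}
(Necessity of a restriction on the initial data.) By the comparison principle, Theorems \ref{T2} and \ref{T3} hold for all initial data $0\le u_0\le1$, with the same $U$. Unlike in the Dirichlet case, one cannot replace $U$ in Theorem \ref{T2} by the solution starting from $u_0^*$.

To see this, take $\Omega=B$, $a=\mathrm{Id}$, $\tau=0$ and $\V=0$. Let $u_0(x)=z((x-x_0)/h)$, where $x_0\in\partial B$ and $z$ is a nonzero, smooth, radially nonincreasing function with compact support. Put $D=\int_{\mathbb R^N}|\nabla z|^2\dd x$. At $t=0$, the squared $L^2$ norm of a solution decreases at the rate $2\mathcal E$, where
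$$\mathcal E(f)=\int_B|\nabla f|^2\dd x+\beta\int_{\partial B}f^2\dd S_x$$
is evaluated at the initial datum. As $h\to0$, we have $h^{2-N}\mathcal E(u_0)\to D/2$. The rescaled rearrangements converge to $z(2^{1/N}x)$, so $\liminf h^{2-N}\mathcal E(u_0^*)\ge2^{2/N}D/2$. For small $h$, the solution starting from $u_0^*$ therefore has the smaller $L^2$ norm for a short time.
\end{remark}

\section{\bf Discussions and open questions}\label{S5}

For a fixed domain, the principal eigenvalue is nondecreasing in the amplitude of an incompressible flow \cite{LL}. Theorem \ref{T3} gives a complementary statement at finite times. No choice of container or of time-dependent incompressible stirring retains more heat than the unstirred ball of the same volume. Equivalently, the lifetime of a uniformly started particle is stochastically largest in the unstirred ball, so the same is true of all its positive moments.

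For $\tau=0$ we have compared the $L^1$ and $L^2$ norms of $u$ and $U$. The proof does not reach $L^q$ norms with $q>2$, because by Remark \ref{R1} the exponent cannot be raised. We do not know whether $\|u(t)\|_q\le\|U(t)\|_q$ for these $q$. This question is related to the pointwise comparison of Robin torsion functions in dimension $N\ge3$, which was raised in \cite{ANT}.

For $\tau>0$, it is natural to ask whether Theorem \ref{T2} holds with first powers in place of squares. This corresponds to the terminal condition $W(T)=1$. The resulting pair is not admissible, and the weight $m$ is no longer monotone.

Finally, Lemma \ref{key} uses the radial profiles only through the bounds $0\le\phi\le\psi\le\beta$. These bounds can fail when a nonconstant radial potential is added, or when the size of the radial drift varies with $r$. It would be interesting to know which of the more general rearrangement inequalities of \cite{HNR} remain true under Robin conditions.

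\end{document}
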